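\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\Ho}{H^*_{orb}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Aut}{\operatorname{Aut}}
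\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Pf}{\noindent{\bf Proof: }}

\begin{document}
\title[Wreath product orbifolds with integral and modular coefficients]
{Orbifold Cohomology of Wreath Products with Integral and Modular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on an almost complex orbifold $X$. We show
that the whole stringy cohomology ring of the
$(G^n\rtimes\Sigma_n)$-orbifold $X^n$, over any commutative ring, is
obtained from that of $X$ by an equivariant Lehn--Sorger construction.
This computes the orbifold cohomology of the $n$-th symmetric product of
any almost complex orbifold when $n!$ is invertible. We then treat the
primes $p\le n$. For a compact manifold $X$ and $p\nmid|G|$, we give a
formula for the mod $p$ orbifold cohomology ring of
$[X^n/(G^n\rtimes\Sigma_n)]$, for every $n$, in terms of Lehn--Sorger
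products, Steenrod operations and Chern classes. The condition
$p\nmid|G|$ cannot be dropped. For trivial $G$ we find exactly which
invariants of $X$ enter the product. Besides the Frobenius algebra and
its Steenrod operations, they are certain characteristic classes given
by the Stickelberger ideal. We also prove an invariance theorem over
$\Z[1/|G|]$.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

Fantechi and G\"ottsche \cite{FG} attach to an almost complex manifold
$X$ with an action of a finite group $G$ a $G$-graded ring
$\cH(X,G)=\bigoplus_gH^*(X^g)$, its stringy cohomology. Over $\Q$, the
invariant part is the Chen--Ruan ring $\Ho([X/G])$ of \cite{CR}. Both
rings exist over any commutative ring $k$. The orbifold ring is then
built on the equivariant cohomology of the fixed loci \cite{AGV,EJK},
and it need not be a ring of invariants. When $X$ is a point, it is the
Hochschild cohomology ring of $k[G]$ \cite{SW}.

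Lehn and Sorger \cite{LS} construct from a commutative Frobenius algebra
$\cA$ a $\Sigma_n$-graded algebra $\cA\{\Sigma_n\}$. For compact $X$ and
rational coefficients, $\cH(X^n,\Sigma_n)\cong H^*(X)\{\Sigma_n\}$ by
\cite{FG,Ur}; see also \cite{Ka}. Matsumura \cite[Theorem 8.2]{M1}
extended this to wreath products. He proved that
\begin{equation}\label{mats}
\cH(X^n,G^n\rtimes\Sigma_n;\Q)^{G^n}\cong\Ho([X/G];\Q)\{\Sigma_n\}
\end{equation}
for compact $X$ and Abelian $G$. A later version of that work \cite{M2}
allows non-Abelian $G$.

The subject of this paper is what becomes of (\ref{mats}) when one may
not divide by the orders of the groups. Our first result, Theorem
\ref{ringiso}, is an isomorphism
\[
\cH(\cX^n,G^n\rtimes\Sigma_n;k)\cong\cH(\cX,G;k)\{\Sigma_n\},
\]
whose right-hand side is a $G$-equivariant form of the Lehn--Sorger
algebra. No invariants are taken. The finite group $G$ and the ring $k$
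are arbitrary, and $\cX$ is any almost complex $G$-orbifold, compact or
not. The theorem contains (\ref{mats}), and for $n!\in k^\times$ it gives
\begin{equation}\label{large}
\Ho([\cX^n/\Sigma_n];k)\cong\Ho(\cX;k)\{\Sigma_n\}^{\Sigma_n}.
\end{equation}

Most of the paper concerns the primes $p\le n$, at which (\ref{large})
fails even for a point. Let $X$ be a compact manifold. Our main result,
Theorem \ref{modp}, computes the ring
\[
\Ho([X^n/(G^n\rtimes\Sigma_n)];\F_p)\qquad
\text{for all $n$ and all $p\nmid|G|$.}
\]
A class is determined by its restrictions to the fixed loci of the
Abelian $p$-subgroups of $\Sigma_n$, and Steenrod operations describe
which families of restrictions occur. The restrictions of a product are
sums of transfers of Lehn--Sorger products, corrected by explicit Chern
classes. If $p$ divides $|G|$, the same invariants of $X$ do not even
determine the Betti numbers, for any $n\geq1$.

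For trivial $G$ we determine exactly what has to be added to the
Frobenius algebra $\cA=H^*(X;\F_p)$. Additively, the orbifold cohomology
of $[X^n/\Sigma_n]$ is the group cohomology
$H^*(\Sigma_n;\cA\{\Sigma_n\})$. Theorem \ref{sharp} says that, for
connected manifolds, an isomorphism of the Frobenius algebras respects
the orbifold products for all $n$ as soon as it does so for one $n\ge p$.
This happens if and only if it commutes with the Steenrod operations and
preserves the classes
\[
\kappa_r=\prod_{j=1}^{p-1}\Big(\sum_ic_i(TX)\,(jt)^{\dim_\C X-i}\Big)^{\lfloor rj/p\rfloor}
\in\cA[t],\qquad 1\le r\le p .
\]
The last condition is redundant for $p=2$. For odd $p$, it can be
replaced by the preservation of $c(TX)/c(\overline{TX})$ precisely when
$p$ is a regular prime (Proposition \ref{regular}).

Theorem \ref{integral} is an integral counterpart. If the fixed loci of
the subgroups of $G$ have torsion-free cohomology over $\Z[1/|G|]$, then
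their cohomology rings, with cohomology operations, fundamental classes
and Chern classes, determine the orbifold rings of all the wreath
products over $\Z[1/|G|]$. Here we prove invariance and do not obtain a
closed formula. At a prime $p\le n$ which divides $|G|$, we determine
only the stringy ring.

Several of our tools are borrowed. The description of symmetric products
by covering surfaces appears in \cite{Co,BS}, and the relation between
$G$-Frobenius algebras and surfaces with $G$-bundles is due to Turaev
\cite{Tu}. We use the formula for the obstruction bundle from \cite{JKK}
in the integral form of \cite{EJK}, and fractional powers of Euler
classes in the manner of \cite{CH}. Formula (\ref{mackey}) is the
geometric version of the product formula of \cite{SW}, and the detection
argument is Quillen's \cite{Q2}. Cyclotomic class numbers were related
to actions of $\Z/p$ on surfaces by Ewing \cite{Ew}.

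Section \ref{sec:surf} attaches operations on stringy cohomology to
surfaces. Sections \ref{sec:LS} and \ref{sec:iso} define the equivariant
Lehn--Sorger algebra and identify it with stringy cohomology. Section
\ref{sec:fix} prepares the mod $p$ computation, which is carried out in
Section \ref{sec:modp}. Sections \ref{sec:sharp} and \ref{sec:int}
contain Theorems \ref{sharp} and \ref{integral}. The examples in Sections
\ref{sec:hopf} and \ref{sec:tori} show that the condition on $p$, the
Steenrod operations and the classes $\kappa_r$ are all needed.

\section{{\bf Stringy cohomology and surfaces}}\label{sec:surf}

Finite groups act on the left and preserve almost complex structures.
Orbifolds need not be effective or compact. Their cohomology is that of
the classifying space, so that $H^*([X/G];k)=H^*_G(X;k)$. Signs follow
the Koszul rule for the unshifted degree. The fractional part of $\theta$
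is $\{\theta\}$. For a complex vector bundle $E$ we put
\[
c(E;t):=\sum_ic_i(E)\,t^{\rk E-i},\qquad e(E):=c(E;0).
\]

A proper representable immersion $f$ with complex normal bundle has a
Gysin map $f_*$. It is functorial, satisfies the projection formula, and
is the transfer when $f$ is a finite covering. Suppose that the fibre
product of $f$ with a map $q$ is clean, and let $f',q'$ be the base
changes. The \emph{excess intersection formula} states that
$q^*f_*x=f'_*(e(E)\,q'^*x)$, where $E=q'^*N_f/N_{f'}$; see \cite{Q1}, and
\cite{BGNX} for stacks.

\begin{defn}
Let a finite group $G$ act on an almost complex orbifold $\cX$. Let
$\Sigma$ be a circle, or a compact connected oriented surface with
non-empty boundary. Suppose that $\Sigma$ carries a principal $G$-bundle
with holonomy $\rho:\pi=\pi_1(\Sigma)\to G$. We write $\cX_\Sigma$ for
the orbifold of locally constant sections of the associated bundle with
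fibre $\cX$. Its objects are the points $x$ of $\cX$ together with a
lift of $\rho$ to the isotropy group of $x$ in $[\cX/G]$. For
disconnected $\Sigma$ we take the product over the components. For a
circle with holonomy $g$ we write $\cX^g$.
\end{defn}

For a manifold $X$ we have $X_\Sigma=X^{\rho(\pi)}$. In general
$\cX_\Sigma$ is modelled on such fixed loci in the charts of $[\cX/G]$,
so it is almost complex.

Let $\Sigma$ be connected and let $T$ be the pull-back of $T\cX$ to a
component of $\cX_\Sigma$. The group $\pi$ acts on the fibres of $T$
through a finite quotient. Hence $T=\bigoplus_VV\otimes T_V$, where $V$
runs over the irreducible representations of $\pi$ with finite image,
and $T\cX_\Sigma=T^\pi$. We work with expressions $\sum n_VT_V$, where
$n_V\in\Q$. \emph{An equality of such expressions always means equality
of the coefficients.} If the $n_V$ are non-negative integers, the
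expression is an actual vector bundle. No torsion information is
therefore lost.

For $\gamma\in\pi$, let $\age_V(\gamma)$ be the sum of the numbers
$\theta\in[0,1)$ over the eigenvalues $e^{2\pi i\theta}$ of $\gamma$ on
$V$, and let $T_{\gamma,\theta}\subset T$ be the corresponding
eigenbundles. Put
$\sS_\gamma:=\sum_\theta\theta\,T_{\gamma,\theta}=\sum_V\age_V(\gamma)T_V$.
Then
\begin{equation}\label{inverse}
\sS_\gamma+\sS_{\gamma^{-1}}=T-T^\gamma .
\end{equation}

\begin{defn}
The \emph{obstruction bundle} of a connected surface $\Sigma$ is
\begin{equation}\label{obs}
\sR_\Sigma:=T^\pi-\tfrac12\chi_{top}(\Sigma)\,T+\sum_\gamma\big(\sS_\gamma-\tfrac12T\big),
\end{equation}
where $\gamma$ runs over the boundary circles, with the boundary
orientation. For disconnected $\Sigma$ we add over the components.
\end{defn}

If $\Sigma$ has genus $h$, the coefficient of $T_V$ is
$\dim V^\pi+(h-1)\dim V+\sum_\gamma\age_V(\gamma)$. By the
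Chevalley--Weil formula, this is the multiplicity of an irreducible
representation in $H^1(C,\mathcal O)$ for a compactified Galois cover $C$
of $\Sigma$. So $\sR_\Sigma$ is a vector bundle. For a pair of pants it
is the obstruction bundle of \cite{CR,FG}, by \cite{JKK,EJK}.

By a \emph{cobordism} we mean an oriented surface with a $G$-bundle, each
component of which has at least one incoming and one outgoing circle.
For a cobordism $\Sigma$ from $L_0$ to $L_1$, the restriction maps
$r_i:\cX_\Sigma\to\cX_{L_i}$ are proper representable immersions. Indeed,
over a chart of the target they are finite disjoint unions of inclusions
of fixed loci. Define
\[
Z_\Sigma:H^*(\cX_{L_0};k)\to H^*(\cX_{L_1};k),\qquad
Z_\Sigma(x):=r_{1*}\big(r_0^*x\cup e(\sR_\Sigma)\big).
\]

\begin{prop}\label{glue}
If $\Sigma$ is obtained by gluing the outgoing boundary $L$ of $\Sigma'$
to the incoming boundary of $\Sigma''$, then
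$Z_\Sigma=Z_{\Sigma''}Z_{\Sigma'}$.
\end{prop}

\Pf Locally constant sections glue, so
$\cX_\Sigma=\cX_{\Sigma'}\times_{\cX_L}\cX_{\Sigma''}$. Regard $T$ as a
local system on $\Sigma$. The kernel of
\[
H^0(\Sigma';T)\oplus H^0(\Sigma'';T)\longrightarrow H^0(L;T)
\]
is $H^0(\Sigma;T)=T\cX_\Sigma$. Thus the fibre product is clean, and the
excess bundle $E$ is the cokernel. Decomposing $T$ on each component of
$\Sigma$, we find
\[
E=T\cX_L-T\cX_{\Sigma'}-T\cX_{\Sigma''}+T\cX_\Sigma .
\]
By (\ref{inverse}), each circle $\gamma$ of $L$ contributes $-T^\gamma$ to
$\sR_{\Sigma'}+\sR_{\Sigma''}$, and these terms add up to $-T\cX_L$.
Since $\chi_{top}$ is additive, $\sR_{\Sigma'}+\sR_{\Sigma''}+E=\sR_\Sigma$.
The excess intersection formula and the projection formula finish the
proof. \qed

\begin{defn}
The \emph{stringy cohomology} of $\cX$ is
$\cH=\cH(\cX,G;k):=\bigoplus_g\cH_g$, where $\cH_g:=H^*(\cX^g;k)$, with
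degrees shifted by twice the age. Cylinders give the action of $G$. Pairs
of pants give the product and the coproducts
\[
\mu:\cH_g\otimes\cH_h\to\cH_{gh},\qquad
\Delta_{g,h}:\cH_{gh}\to\cH_g\otimes\cH_h .
\]
The \emph{orbifold cohomology} of $\cX$ is $\Ho(\cX;k):=\cH(\cX,\{1\};k)$.
\end{defn}

Here and in the next two sections, $\bigotimes_i\cH_{g_i}$ stands for
$H^*(\prod_i\cX^{g_i};k)$. It is the algebraic tensor product whenever the
K\"unneth theorem applies, for instance when $k$ is a field and each
$\cH_g$ is finite dimensional in each degree. In general, applying $\mu$
or $\Delta$ to some of the factors means using cylinders for the others.

For a compact manifold and a field $k$, the projection formula shows that
$\Delta$ is adjoint to $\mu$ for the Poincar\'e pairing. The same holds
for a compact orbifold and $k=\Q$. In these cases the coproducts are
determined by the $G$-Frobenius algebra.

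For $\alpha,\beta\in G$, put
$\e_{\alpha,\beta}:=\mu\big((1\otimes\beta)\Delta_{\alpha,\alpha^{-1}}(1)\big)\in\cH_{[\alpha,\beta]}$.
Let $\Sigma$ be a connected cobordism of genus $h$. Choose standard
generators of $\pi_1(\Sigma)$, and trivialize the bundle along the arcs
joining the base point to the boundary circles. The holonomies then satisfy
\[
g_1\cdots g_r\,[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]=g'_1\cdots g'_s,
\]
where the $g_i$ are incoming and the $g_i'$ outgoing. Cutting $\Sigma$ into
pairs of pants and applying Proposition \ref{glue} gives
\begin{equation}\label{normalform}
Z_\Sigma(x_1\otimes\cdots\otimes x_r)=
\Delta_{g'_1,\dots,g'_s}\big(x_1\cdots x_r\cdot\e_{\alpha_1,\beta_1}\cdots\e_{\alpha_h,\beta_h}\big),
\end{equation}
where $\Delta_{g'_1,\dots,g'_s}$ is the iterated coproduct. A change of the
trivializations on the boundary acts on the tensor factors by elements
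of $G$.

\section{{\bf The wreath product and the Lehn--Sorger algebra}}\label{sec:LS}

\begin{notation}
Let $I$ be a set with $n$ elements and let $\bG:=G^I\rtimes\Sigma_I$. We
view $\bG$ as the automorphism group of the free $G$-set $G\times I$. It
acts on $\cX^I=\Map_G(G\times I,\cX)$. Centralizers are denoted by
$\cZ(\cdot)$. For $v,w\in\bG$, the sets of orbits of $\langle w\rangle$
and $\langle v,w\rangle$ on $I$ are $o(w)$ and $o(v,w)$. Choose a point in
each $a\in o(w)$. Then $w^{|a|}$ acts on the corresponding factor of
$\cX^I$ by an element $g_a\in G$, the \emph{cycle product}.
\end{notation}

A principal $\bG$-bundle is the same as an $n$-sheeted covering with a
principal $G$-bundle on its total space. The circle with holonomy $w$
gives a $1$-manifold $L_w$, which has one circle of holonomy $g_a$ for
each $a\in o(w)$. The pair of pants $\Pi$ with holonomies $v,w$ gives a
cobordism $\Sigma(v,w)$ from $L_v\sqcup L_w$ to $L_{vw}$. Its components
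are indexed by $c\in o(v,w)$. The component $c$ has Euler characteristic
$-|c|$, and hence genus
\begin{equation}\label{defect}
\tfrac12\big(|c|+2-|c/\langle v\rangle|-|c/\langle w\rangle|-|c/\langle vw\rangle|\big).
\end{equation}

\begin{defn}
The \emph{Lehn--Sorger algebra} of $\cH=\cH(\cX,G;k)$ is
\[
\cH\{\Sigma_I\}:=\bigoplus_{w\in\bG}\cH\{\Sigma_I\}_w,\qquad
\cH\{\Sigma_I\}_w:=\bigotimes_{a\in o(w)}\cH_{g_a}.
\]
The product of the summands $v$ and $w$ is given by applying the
right-hand side of (\ref{normalform}) on each component of $\Sigma(v,w)$.
An element $u\in\bG$ acts through the isomorphism $L_w\cong L_{uwu^{-1}}$,
that is, by permuting the factors and acting on them by elements of $G$.
\end{defn}

The construction uses only $\mu$, $\Delta$ and the action of $G$. By
(\ref{normalform}), the product equals $Z_{\Sigma(v,w)}$, so it does not
depend on the choice of generators. If $G$ is trivial, then $\e_{1,1}$ is
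the Euler class and (\ref{defect}) is the graph defect. We then recover
the algebra of \cite{LS}, with the conventions of \cite[Section 4]{M1}.

The next lemma will be needed from Section \ref{sec:modp} on.

\begin{lem}\label{factors}
Let $X$ be a $G$-manifold, let $M:=X^I$, and let $B\subset\bG$ be a subgroup.
Then
\[
M^B=\prod_{c\in I/B}F_c,\qquad F_c:=\Map_G(Y_c,X)\cong X^{H_c},
\]
where $Y_c:=B\backslash(G\times c)\cong G/H_c$. The group $\cZ(B)$ permutes
the factors, and the stabilizer of $c$ acts on $F_c$ through
$\Aut_G(Y_c)$. If $S\subset\cZ(B)$ is a $p$-group and $p\nmid|G|$, then the
stabilizer of $c$ in $S$ acts trivially on $Y_c$. In that case
$M^B\cong\prod_O(F_O)^O$ as an $S$-manifold, where $O$ runs over the
$S$-orbits in $I/B$ and $F_O$ is any one of the factors in $O$.
\end{lem}

\Pf We have $M^B=\Map_G(B\backslash(G\times I),X)$, and the $Y_c$ are the
$G$-orbits in $B\backslash(G\times I)$. The group $\cZ(B)$ acts on this
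$G$-set by automorphisms. The order of $\Aut_G(Y_c)\cong N_G(H_c)/H_c$
divides $|G|$, which gives the assertions about $S$. \qed

\section{{\bf The ring isomorphism}}\label{sec:iso}

The following is the linear algebra behind \cite[Theorem 7.2]{M1}.

\begin{lem}\label{cycle}
Let $w$ be an automorphism of finite order of $V_1\oplus\cdots\oplus V_\ell$
which permutes the summands cyclically. Then
$\age(w)=\age_{V_1}(w^\ell)+\frac{\ell-1}2\dim V_1$.
\end{lem}

\Pf An eigenvalue $e^{2\pi i\theta}$ of $w^\ell$ on $V_1$, with
$0\le\theta<1$, yields the eigenvalues $e^{2\pi i(\theta+j)/\ell}$ of $w$
for $0\le j<\ell$. Their contribution is $\theta+\frac{\ell-1}2$. \qed

\begin{thm}\label{ringiso}
Let a finite group $G$ act on an almost complex orbifold $\cX$, and let
$k$ be a commutative ring. There is a canonical $\bG$-equivariant
isomorphism of $\bG$-graded rings
\[
\cH(\cX^I,\bG;k)\cong\cH(\cX,G;k)\{\Sigma_I\}.
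\]
It preserves the Poincar\'e pairings when these are defined. The age of
$w$ is $\sum_a\age(g_a)+\frac12(n-|o(w)|)\dim_\C\cX$.
\end{thm}

\Pf A locally constant section of a bundle with fibre $\cX^I$ is the same
as a locally constant section, over the associated covering, of the bundle
with fibre $\cX$. This gives isomorphisms
\[
(\cX^I)^w\cong\cX_{L_w},\qquad(\cX^I)_\Pi\cong\cX_{\Sigma(v,w)}.
\]
They commute with restriction to the boundary, with the action of $\bG$
and with inversion. The formula for the age is Lemma \ref{cycle}.

It remains to compare the obstruction bundles. The local system $T(\cX^I)$
on $\Pi$ is the direct image of the local system $T$ on $\Sigma(v,w)$. So
it equals $\bigoplus_{c,V}\Ind V\otimes T_{c,V}$, where $V$ runs over the
irreducible representations of the fundamental group of the component $c$.
We compare the coefficients of $T_{c,V}$ in the three terms of (\ref{obs}).
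The first terms agree because $\Ind V$ and $V$ have the same invariants.
The second terms agree because
$\chi_{top}(\Pi)\dim\Ind V=-|c|\dim V$. For a boundary circle $\gamma$ of
$\Pi$, Lemma \ref{cycle} gives
\[
\age_{\Ind V}(\gamma)-\tfrac12\dim\Ind V=
\sum_{\gamma'}\big(\age_V(\gamma')-\tfrac12\dim V\big),
\]
where $\gamma'$ runs over the boundary circles of $c$ above $\gamma$. So
the third terms agree too. Hence $\sR_\Pi\cong\sR_{\Sigma(v,w)}$, and the
stringy product is $Z_{\Sigma(v,w)}$. \qed

\begin{cor}\label{symm}
For every almost complex orbifold $\cX$ and every $k$,
\[
\cH(\cX^I,\Sigma_I;k)\cong\Ho(\cX;k)\{\Sigma_I\}.
\]
If $n!$ is invertible in $k$, the $\Sigma_I$-invariant part of this ring is
$\Ho([\cX^I/\Sigma_I];k)$.
\end{cor}

\Pf The first claim is the case $G=\{1\}$. The orbifolds, maps and bundles
which define the stringy product are pulled back from those which define
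the orbifold product, along the covering $\cX^I\to[\cX^I/\Sigma_I]$.
Pull-back is therefore a ring homomorphism. It is an isomorphism onto the
invariants when $n!$ is invertible. \qed

\begin{rem}
The same argument for the covering $X^I\to[X/G]^I$ identifies
$\cH([X/G]^I,\Sigma_I;\Q)$ with $\cH(X^I,\bG;\Q)^{G^I}$. So (\ref{mats}) is
the case $\cX=[X/G]$, $k=\Q$ of the corollary. The corollary itself does
not require $|G|$ to be invertible.
\end{rem}

\section{{\bf Fixed point loci and Steenrod powers}}\label{sec:fix}

Let a finite group $K$ act on an almost complex manifold $M$. A class
$x\in\Ho([M/K];k)=H_K^*(\bigsqcup_wM^w;k)$ is a conjugation-invariant
family of classes $x_w\in H^*_{\cZ(w)}(M^w)$. Let $\sR_{v,w}$ be the
obstruction bundle on $M^{v,w}$, and let $\iota:M^{v,w}\to M^{vw}$ be the
inclusion. For a subgroup $W\subset\cZ(u)$, decompose
$\bigsqcup_{vw=u}M^{v,w}$ under the action of $W$. The definition of the
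product becomes
\begin{equation}\label{mackey}
(x\cdot y)_u=\sum_{(v,w)}\tr_{W'}^W\iota_*\big(x_v\cup y_w\cup e(\sR_{v,w})\big)
\quad\text{in }H^*_W(M^u).
\end{equation}
Here $(v,w)$ runs over the pairs with $vw=u$ up to conjugation by $W$, and
$W':=W\cap\cZ(v,w)$.

For the next definition and lemma, let $k=\F_p$.

\begin{defn}
Let $W\subset K$ be an Abelian subgroup and let $w\in\cZ(W)$. The
\emph{component}
\[
x_{W,w}\in H^*(BW)\otimes H^*(M^{W,w})
\]
is the restriction of $x_w$ to the group $W$ and to its fixed locus.

Write the normal bundle $N$ of $M^W$ as $\bigoplus_{\chi\ne1}N_\chi$, where
$W$ acts on $N_\chi$ by the character $\chi$. For $v,w\in\cZ(W)$, put
\[
D_\chi:=\sS_v(N_\chi)+\sS_w(N_\chi)-\sS_{vw}(N_\chi)
\]
on $M^{W,v,w}$, where $\sS$ is formed with $N_\chi$ in place of $T$. The
next proof shows that $D_\chi$ is a vector bundle. Let $\sR^W_{v,w}$ and
$\iota^W$ be the obstruction bundle and the inclusion for the manifold
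$M^W$. For classes $x$ on $BW\times M^{W,v}$ and $y$ on $BW\times M^{W,w}$,
define
\begin{equation}\label{circ}
x\circ_Wy:=\iota^W_*\Big(x\cup y\cup e(\sR^W_{v,w})\cup\prod_{\chi\ne1}c(D_\chi;c_1(\chi))\Big).
\end{equation}
\end{defn}

\begin{lem}\label{components}
With the sum and $W'$ as in (\ref{mackey}),
\begin{equation}\label{product}
(x\cdot y)_{W,u}=\sum_{(v,w)}(\tr_{W'}^W\otimes1)
\Big(\big(x_{W',v}\circ_{W'}y_{W',w}\big)\big|_{M^{W,u}}\Big).
\end{equation}
\end{lem}

\Pf The transfer commutes with restriction to $M^{W,u}$, where it becomes
$\tr\otimes1$. This restriction factors through $M^{W',u}$. The
submanifolds $M^{v,w}$ and $M^{W',u}$ of $M^u$ meet cleanly in
$M^{W',v,w}$. The excess bundle is $N^u/N^{v,w}$, where $N$ is the normal
bundle of $M^{W'}$. On the intersection, $\sR_{v,w}$ is the sum of
$\sR^{W'}_{v,w}$ and the bundle
\[
N^{v,w}-N+\sS_v(N)+\sS_w(N)+\sS_{u^{-1}}(N).
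\]
By (\ref{inverse}), the sum of the latter and the excess bundle is
$\bigoplus_\chi D_\chi$, with $W'$ acting on $D_\chi$ by $\chi$. Now apply
the excess intersection formula. \qed

\medskip
We also recall the construction of Steenrod and Nakaoka \cite{SE,Na}. Let
$k$ be a field or a subring of $\Q$, and let $C(\cdot)$ denote singular
chains over $k$. Let a finite group $S$ act on a finite set $O$, and let
$D(S)$ be the derived category of $k[S]$-modules. The shuffle map
$C(Y)^{\otimes O}\to C(Y^O)$ is an equivariant quasi-isomorphism, and
homotopic chain maps of free complexes have the same $O$-th tensor power
in $D(S)$. Suppose that $H_*(Y)$ is free and of finite type. There is a
chain map $H_*(Y)\to C(Y)$ inducing the identity, and it is unique up to
homotopy. We obtain natural isomorphisms
\begin{equation}\label{nakaoka}
C(Y^O)\cong H_*(Y)^{\otimes O}\ \text{ in }D(S),\qquad
H_S^*(Y^O)\cong H^*\big(S;H^*(Y)^{\otimes O}\big).
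\end{equation}
They are compatible with restriction to subgroups, transfer and cross
products.

Now let $k=\F_p$ and let $S$ be a $p$-group. For homogeneous $z\in H^*(Y)$,
the tensor $z^{\otimes O}$ is $S$-invariant, so it defines a class
$P_O(z)\in H_S^*(Y^O)$. We write
\[
\St_O(z)\in H^*(BS)\otimes H^*(Y)
\]
for its restriction to the diagonal. This is natural in $Y$. By the
Serre--Cartan computation of $H^*(K(\F_p,q))$, it is a universal polynomial
in the Steenrod operations of $z$, with coefficients in $H^*(BS)$. For
$S=O=\Z/p$, its coefficients are the Steenrod operations of $z$ up to
non-zero constants \cite[Chapter VII]{SE}. We count the Bockstein among the
Steenrod operations.

\section{{\bf The wreath product orbifold modulo $p$}}\label{sec:modp}

In this section $k=\F_p$ with $p\nmid|G|$, and $M:=X^I$. We assume that $X$
is an almost complex $G$-manifold and that each $H^*(X^g)$ is finite
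dimensional. This covers compact manifolds and linear representations.

\begin{defn}\label{data}
The \emph{mod $p$ data} of $X$ consist of
\begin{itemize}
\item[i)] $\cH=\cH(X,G;\F_p)$, with its gradings, $G$-action, product and
coproducts;
\item[ii)] the cup product and the Steenrod operations on each $H^*(X^g)$,
and the restriction maps $H^*(X^{g^p})\to H^*(X^g)$;
\item[iii)] the polynomials $c(T_{g,\theta};t)\in H^*(X^g)[t]$.
\end{itemize}
\end{defn}

Since $p\nmid|G|$, we have $X^{g^p}=X^g$, and the maps in ii) record this
equality.

\begin{lem}\label{detect}
A class $x\in\Ho([M/\bG])$ is determined by its components $x_{W,w}$, where
$W$ runs over the Abelian $p$-subgroups of $\Sigma_I$ and $w$ over the
centralizer of $W$ in $\bG$.
\end{lem}

\Pf Call an action of $K$ on $Y$ \emph{good} if $H_K^*(Y)$ injects into
$\prod_WH^*(BW\times Y^W)$, the product being over the Abelian $p$-subgroups
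of $K$. The trivial action of an Abelian $p$-group is good. Products of good
actions are good by the K\"unneth theorem. An action is good if its
restriction to a Sylow $p$-subgroup is good.

For a space $Y$ of finite type, Quillen \cite[Proposition 3.1]{Q2} shows that
\[
H^*_{\Z/p}(Y^p)\longrightarrow H^*(Y^p)\times H^*(B\Z/p\times Y)
\]
is injective, where the second map is restriction to the diagonal. Apply
this to the Borel construction of a good action of $K$ on $Y$. It follows
that the action of $K^p\rtimes\Z/p$ on $Y^p$ is good. A Sylow subgroup of
$\Sigma_m$ is a product of iterated wreath products of $\Z/p$, so the action
of $K^m\rtimes\Sigma_m$ on $Y^m$ is good for every $m$.

The action of $\cZ(w)$ on $M^w$ is a product of actions of this form
(cf.\ \cite{W}). Here $Y=X^g$, and $K$ is the centralizer of a single cycle
$\zeta\in G^\ell\rtimes\Sigma_\ell$ with cycle product $g$. The group $K$ is
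generated by the centralizer of $g$ in $G$ and by the central element
$\zeta$. Its Sylow $p$-subgroup therefore lies in $\langle\zeta\rangle$ and
acts trivially on $Y$. So the action of $\cZ(w)$ is good. Finally, every
$p$-subgroup of $\bG$ is conjugate into $\Sigma_I$. \qed

\medskip
Next we find the families of components which occur. Let $S\subset\cZ(w)$ be
a $p$-group. Let $z=(z_a)_{a\in o(w)}$ be an $S$-invariant family of
homogeneous classes on the factors $F_a\cong X^{g_a}$ of $M^w$. Using Lemma
\ref{factors}, put $P_S(z):=\prod_OP_O(z_O)\in H_S^*(M^w)$. For
$b\in H^*(BS)$, let $[w,S,b,z]$ be the class supported on the conjugacy class
of $w$ whose value at $w$ is $\tr_S^{\cZ(w)}(b\,P_S(z))$.

\begin{lem}\label{span}
The classes $[w,S,b,z]$ span $\Ho([M/\bG])$, and
\begin{equation}\label{generators}
[w,S,b,z]_{W,u}=\sum_\gamma\pm(\tr_{W'}^W\otimes1)
\Big((\gamma b)|_{W'}\cdot\bigotimes_O\St_O\big((\gamma z)_O\big)\Big|_{M^{W,u}}\Big).
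\end{equation}
Here $\gamma$ runs over $W\backslash\{\gamma\in\bG:\gamma w\gamma^{-1}=u\}/S$,
the group $W'$ is $W\cap\gamma S\gamma^{-1}$, and $O$ runs over the
$W'$-orbits in $o(u)$. The sign is the Koszul sign for reordering the $z_a$.
\end{lem}

\Pf Let $S_0$ be a Sylow $p$-subgroup of $\cZ(w)$. The transfer from
$H^*_{S_0}(M^w)$ is surjective. By Lemma \ref{factors} and (\ref{nakaoka}),
this group is $H^*(S_0;\bigotimes_aH^*(F_a))$. The coefficient module has a
basis of pure tensors which $S_0$ permutes up to sign. The stabilizer $S$ of
the line spanned by such a tensor fixes the tensor, since $S$ is a $p$-group.
Shapiro's lemma now gives the first claim.

The second claim is the double coset formula. We use that $P_S(z)$ is
compatible with conjugation and with restriction to subgroups, and that it
restricts to $\bigotimes_O\St_O(z_O)$ on the fixed locus of $S$. \qed

\medskip
It remains to express the products $\circ_W$ through the Lehn--Sorger
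algebra.

\begin{notation}\label{not:W}
Let $W\subset\Sigma_I$ be an Abelian $p$-group and let $J:=I/W$, so that
$M^W=X^J$. An element $w=g\sigma$ commutes with $W$ if and only if $\sigma$
does and $g\in G^I$ is constant on the $W$-orbits. It then induces an element
$\bar w\in G^J\rtimes\Sigma_J$, and
\[
H^*(M^{W,w})=\cH\{\Sigma_J\}_{\bar w}.
\]
Let $a\in o(\bar w)$. All points of $I$ above $a$ have the same stabilizer
$W_a\subset W$. On these points, $\sigma^{|a|}$ acts as an element
$\alpha_a\in W/W_a$. For a character $\chi$ of $W/W_a$, define
$s_\chi(a)\in[0,1)$ by $\chi(\alpha_a)=e^{2\pi is_\chi(a)}$.

Introduce a variable $t_\chi$ for each non-trivial character of $W$. We have
$c(E;t)=t^{\rk E}(1+\nu)$ with $\nu$ nilpotent. Since $p\nmid|G|$, the binomial
series defines $c(E;t)^q$ for $q\in\frac1{|G|}\Z$, with coefficients in
$\F_p[t^{\pm1/|G|}]$. Put
\[
\Psi_w:=\bigotimes_{a\in o(\bar w)}\ \prod_{\chi}\prod_\theta
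c(T_{g_a,\theta};t_\chi)^{\theta-\lfloor\theta+s_\chi(a)\rfloor},
\]
where $g_a$ is the cycle product of $\bar w$ and $\chi$ runs over the
non-trivial characters of $W/W_a$. Note that $\Psi_w=1$ if $G$ is trivial.

Let $v,w\in\cZ(W)$ and $c\in o(\bar v,\bar w)$. The points above $c$ again
have a common stabilizer $W_c$. For a non-trivial character $\chi$ of $W/W_c$
and $u\in\{v,w,vw\}$, put
\begin{equation}\label{exponent}
\begin{aligned}
\lambda_{\chi,c}(u)&:=\sum_{a\in o(\bar u),\,a\subset c}\Big(s_\chi(a)+\frac{|a|-1}2\Big),\\
m_{\chi,c}&:=\lambda_{\chi,c}(v)+\lambda_{\chi,c}(w)-\lambda_{\chi,c}(vw).
\end{aligned}
\end{equation}
Let $T_c$ be the pull-back of $TX$ from any one factor of $X^J$ lying in $c$,
and put
\[
\Gamma_{v,w}:=\prod_c\prod_\chi c(T_c;t_\chi)^{m_{\chi,c}}.
\]
This lies in the identity summand of $\cH\{\Sigma_J\}[t_\chi]$, as the next
proposition shows.
\end{notation}

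\begin{prop}\label{twisted}
The $m_{\chi,c}$ are non-negative integers, and
\begin{equation}\label{twistedLS}
x\circ_Wy=\Big[\Psi_{vw}^{-1}\cup\big(\Gamma_{v,w}\cdot(\Psi_v\cup x)\cdot(\Psi_w\cup y)\big)\Big]_{t_\chi=c_1(\chi)}.
\end{equation}
Here the dot is the product of $\cH\{\Sigma_J\}$, extended linearly over
$H^*(BW)$ and the variables $t_\chi$. The expression in brackets is a
polynomial in the $t_\chi$.
\end{prop}

\Pf The restriction of $TM$ to $X^J$ is $\bigoplus_{j\in J}T_j\otimes\C[j]$,
where $\C[j]$ is the permutation representation of $W$ on the orbit $j$. So
$N_\chi$ contains one copy of $T_j$ for each $j$ on whose stabilizer $\chi$ is
trivial. For $a\in o(\bar w)$, the element $w$ permutes the copies with
$j\in a$ cyclically, and $w^{|a|}$ acts on the chosen one as
$\chi(\alpha_a)g_a$. By Lemma \ref{cycle}, the contribution of $a$ to
$\sS_w(N_\chi)$ is
\[
\sum_\theta\{\theta+s\}T_{g_a,\theta}+\frac{|a|-1}2T
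=\sum_\theta\big(\theta-\lfloor\theta+s\rfloor\big)T_{g_a,\theta}
+\Big(s+\frac{|a|-1}2\Big)T,
\]
where $s=s_\chi(a)$. Let $Q_\chi(w)$ be the sum over $a$ of the first terms on
the right. On $M^{W,v,w}$ we get
\[
D_\chi=Q_\chi(v)+Q_\chi(w)-Q_\chi(vw)+\sum_cm_{\chi,c}T_c .
\]
The numbers $m_{\chi,c}$ do not depend on $X$ or $G$. For $X=\C$ and trivial
$G$, the number $m_{\chi,c}$ is the rank of the part of $D_\chi$ belonging to
$c$. So it is a non-negative integer.

Multiply the last identity by $|G|$ and move the negative terms to the left.
It becomes an isomorphism of vector bundles. Elements of the form $1+\nu$
have unique $|G|$-th roots of the same form, and therefore
\[
\prod_\chi c(D_\chi;t_\chi)=\Psi_v\Psi_w\Psi_{vw}^{-1}\Gamma_{v,w}
\quad\text{on }M^{W,v,w}.
\]
Insert this into (\ref{circ}), with $t_\chi$ in place of $c_1(\chi)$, and take
$\Psi_{vw}^{-1}$ outside by the projection formula. What remains is a stringy
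product for $X^J$. By Theorem \ref{ringiso}, it is the product in
$\cH\{\Sigma_J\}$. \qed

\begin{thm}\label{modp}
Let $p\nmid|G|$ and let $n$ be arbitrary. The map $x\mapsto(x_{W,w})$ is an
injection
\[
\Ho([X^I/\bG];\F_p)\hookrightarrow
\bigoplus_W\bigoplus_{w\in\cZ(W)}H^*(BW;\F_p)\otimes\cH\{\Sigma_{I/W}\}_{\bar w},
\]
where $W$ runs over the Abelian $p$-subgroups of $\Sigma_I$. Its image is
spanned by the families (\ref{generators}), and the orbifold product is given
by (\ref{product}) and (\ref{twistedLS}). In particular, an isomorphism
between the mod $p$ data of two $G$-manifolds induces an isomorphism of these
graded rings for every $n$.
\end{thm}

\Pf The description follows from Lemmas \ref{components}, \ref{detect} and
\ref{span} and Proposition \ref{twisted}. For the last assertion, we check
that the three formulas use nothing about $X$ beyond its mod $p$ data. This
is clear for the Lehn--Sorger products, the classes $\Psi$ and $\Gamma$, the
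operations $\St_O$ and the ages.

By Lemma \ref{factors}, the inclusion $M^{W,u}\subset M^{W',u}$ is a product
of diagonal maps, so restriction is given by cup products. Conjugation in
$\bG$, and a change of the chosen point in a cycle, act on the factors by
elements of $G$. Finally, a cycle of $w$ above $a\in o(\bar w)$ has cycle
product $g_a^q$, where $q$ is the order of $\alpha_a$. This is a power of $p$.
The identification of the factor $X^{g_a^q}$ with $X^{g_a}$ is thus part of
ii) in Definition \ref{data}. \qed

\begin{rem}\label{elementary}
If $W$ is elementary Abelian, the transfers to $H^*(BW)$ from proper subgroups
vanish. Only the pairs $v,w\in\cZ(W)$ then contribute to (\ref{product}).
\end{rem}

\section{{\bf Symmetric products and Stickelberger classes}}\label{sec:sharp}

Let $G$ be trivial and let $k=\F_p$. Let $X$ and $X'$ be compact connected
almost complex manifolds of the same dimension, and let
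$\varphi:H^*(X)\to H^*(X')$ be an isomorphism of graded Frobenius algebras. By
(\ref{nakaoka}),
\[
\Ho([X^n/\Sigma_n])\cong\bigoplus_{[\sigma]}
H^*\big(\cZ(\sigma);H^*(X)^{\otimes o(\sigma)}\big),
\]
where the sum is over conjugacy classes. So $\varphi$ induces a linear
isomorphism
\[
\Phi_n:\Ho([X^n/\Sigma_n])\to\Ho([X'^n/\Sigma_n]),
\]
which sends $[w,S,b,z]$ to $[w,S,b,\varphi z]$. For $n<p$, it is a ring
isomorphism by Corollary \ref{symm}. We also write $\varphi$ for the maps
obtained by applying it to every tensor factor $H^*(X)$.

\begin{defn}
The \emph{Stickelberger classes} of $X$ are
\[
\kappa_r(X):=\prod_{j=1}^{p-1}c(TX;jt)^{\lfloor rj/p\rfloor}\in H^*(X;\F_p)[t],
\qquad1\le r\le p .
\]
\end{defn}

\begin{thm}\label{sharp}
The following are equivalent.
\begin{itemize}
\item[a)] $\Phi_n$ is a ring isomorphism for all $n$.
\item[b)] $\Phi_n$ is a ring isomorphism for some $n\ge p$.
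\item[c)] $\varphi$ commutes with the Steenrod operations, and
$\varphi(\kappa_r(X))=\kappa_r(X')$ for $1\le r\le p$.
\end{itemize}
\end{thm}

We first show that the Stickelberger classes control the correction terms for
every Abelian $p$-group.

\begin{lem}\label{stick}
Suppose that $\varphi$ preserves all the $\kappa_r$. Then, for all $W,v,w,c$
as in Notation \ref{not:W}, it preserves the class
$\prod_\chi c(TX;c_1(\chi))^{m_{\chi,c}}\in H^*(BW)\otimes H^*(X)$.
\end{lem}

\Pf Let $\Lambda$ be the character group of $W/W_c$, written additively. The
class $c_1(\chi)$ is additive in $\chi$ and vanishes on $p\Lambda$. The
characters in $p\Lambda$ therefore contribute a power of
$e(TX)=\mu\Delta(1)$, which $\varphi$ preserves.

Group the other characters according to the line they span in
$\Lambda/p\Lambda$. The line through $\chi_0$ contributes the value at
$t=c_1(\chi_0)$ of
\[
\prod_{j=1}^{p-1}c(TX;jt)^{f(j)},\qquad
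f(j):=\sum_{\chi\in j\chi_0+p\Lambda}m_{\chi,c}.
\]
Each $c(TX;jt)$ is a unit in $H^*(X)[t^{\pm1}]$. So it suffices to show that
$f$ is an integral combination of the functions $j\mapsto\lfloor rj/p\rfloor$,
$1\le r\le p$. Among these combinations are $j=\lfloor pj/p\rfloor$ and
$1=j-\lfloor(p-1)j/p\rfloor$. This settles the case $p=2$, so let $p$ be odd.

By (\ref{exponent}), $m_{\chi,c}$ is a signed sum of numbers $s_\chi(a)$, plus
a constant. The constant is an integer, because (\ref{defect}) is an integer.
If $\alpha_a$ is trivial, then $s_\chi(a)=0$. Otherwise let $\alpha_a$ have
order $pq$, where $q$ is a power of $p$. As $\chi$ runs over $j\chi_0+p\Lambda$,
the number $s_\chi(a)$ runs over the coset of $\frac1q\Z/\Z$ through
$\theta:=js_{\chi_0}(a)$. Each value is taken the same number of times, and
this number does not depend on $j$. Now
\[
\sum_{i=0}^{q-1}\{\theta+i/q\}=\{q\theta\}+\frac{q-1}2,
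\]
and $q\,s_{\chi_0}(a)\in\frac1p\Z$. Hence $f(j)=n_0+\sum_in_i\{r_ij/p\}$ for
some integers $n_0$, $n_i$ and $0\le r_i<p$. Since $f(1)$ is an integer, so is
$n':=\sum_in_ir_i/p$. Thus
\[
f(j)=n_0+n'j-\sum_in_i\lfloor r_ij/p\rfloor
\]
has the required form. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}: }
If $\varphi$ commutes with the Steenrod operations, then Lemma \ref{span} gives
\begin{equation}\label{compat}
(\Phi_nx)_{W,w}=\varphi(x_{W,w})
\end{equation}
for all $x$, $W$ and $w$. Assume c). We have $\Psi=1$, so Lemma \ref{stick}
and (\ref{twistedLS}) show that $\varphi$ respects every $\circ_W$. Theorem
\ref{modp} now gives a). Clearly a) implies b).

Assume b), and write $n=p+m$. Let $\sigma:=(1\,2\cdots p)$ and
$W:=\langle\sigma\rangle$, so that $\cZ(\sigma)=W\times\Sigma_m$ and
$M^W=X\times X^m$. Let $t:=c_1(\chi)$, where $\chi(\sigma)=e^{2\pi i/p}$. Since
$W$ acts trivially on $o(\sigma)$, Equation (\ref{compat}) holds for
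$(W,\sigma)$ by the definition of $\Phi_n$.

\emph{The Steenrod operations.} Let $y$ be the class which is $1$ on the
sectors of the $p$-cycles and $0$ elsewhere. For $x$ in the identity sector,
$(x\cdot y)_{W,\sigma}=x_{W,1}$. So b) implies (\ref{compat}) for $(W,1)$. Let
$z\in H^*(X)$ be homogeneous of positive degree, let $0\le i\le p-2$, and take
\[
x:=\tr_{W\times\Sigma_m}^{\Sigma_n}\big(t^iP_O(z)\times1\big),\qquad O:=\{1,\dots,p\}.
\]
We compute $x_{W,1}$ by the double coset formula and restrict it to a point of
$X^m$. This restriction commutes with $\varphi$, because $X$ is connected. The
transfer from the trivial group vanishes, so only the $W$-fixed cosets
$\gamma(W\times\Sigma_m)$ contribute. For these, $\gamma^{-1}\sigma\gamma$ lies in
$\Sigma_m$ or in $W$. In the first case $\gamma O$ is disjoint from $O$, and
the term vanishes because $z$ restricts to zero at a point. The second case
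gives one coset for each element of $\Aut(W)=\F_p^\times$. The result is
\[
\sum_{\gamma\in\Aut(W)}(\gamma^*\otimes1)\big(t^i\St_O(z)\big).
\]
This is $-t^i$ times one of the isotypic components of $\St_O(z)$ under
$\Aut(W)$, and every component occurs for some $i$. Since $t$ is not a zero
divisor, $\varphi(\St_O(z))=\St_O(\varphi z)$. So $\varphi$ commutes with the
Steenrod operations, and (\ref{compat}) holds in general.

\emph{The Stickelberger classes.} For $1\le i\le p-1$, let $y_i$ be the class
supported on the $p$-cycles whose value at $\sigma$ is $t^i$. A $p$-cycle which
commutes with $W$ is either a power $\sigma^r$, where
$(y_i)_{W,\sigma^r}=(t/r)^i$, or an element of $\Sigma_m$, where the component
vanishes. By Remark \ref{elementary} and Proposition \ref{twisted},
\[
(y_i\cdot y_{i'})_{W,\sigma^q}=t^{i+i'}
\sum_{\substack{r,s\in\F_p^\times\\ r+s=q}}r^{-i}s^{-i'}K_{r,s}\otimes1
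\]
for every $q\in\F_p$, where
\[
K_{r,s}:=\prod_{j=1}^{p-1}c(TX;jt)^{\{rj/p\}+\{sj/p\}-\{(r+s)j/p\}}.
\]
The functions $r^{-i}s^{-i'}$ form a basis of the $\F_p$-valued functions on
$(\F_p^\times)^2$. So b) and (\ref{compat}) imply that $\varphi$ preserves each
$K_{r,s}$. Finally, $\kappa_r=K_{1,1}K_{2,1}\cdots K_{r-1,1}$. \qed

\section{{\bf Integral coefficients}}\label{sec:int}

In this section $k=\Z[1/|G|]$, so that $k=\Z$ for symmetric products. For a
subgroup $H\subset G$ we write $TX|_{X^H}=\bigoplus_VV\otimes T_V$, where $V$
runs over the irreducible representations of $H$.

\begin{thm}\label{integral}
Let $X$ and $X'$ be compact almost complex $G$-manifolds. Suppose that, for
every subgroup $H\subset G$, the module $H^*(X^H;k)$ is free and we are given
an isomorphism of graded rings $\varphi_H:H^*(X^H;k)\to H^*(X'^H;k)$. Assume
that the $\varphi_H$
\begin{itemize}
\item[i)] commute with restriction, with the action of $G$ and with
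integration;
\item[ii)] commute with all cohomology operations $H^q(-;k)\to H^j(-;k/m)$;
\item[iii)] preserve the polynomials $c(T_V;t)$.
\end{itemize}
Then $\Ho([X^I/\bG];k)\cong\Ho([X'^I/\bG];k)$ as graded rings, for every $n$.
\end{thm}

\Pf Let $M:=X^I$ and $M':=X'^I$, and let $B\subset\bG$ be a subgroup. In Lemma
\ref{factors}, the stabilizer of a factor $F_c$ of $M^B$ acts through a group
whose order is invertible in $k$. By averaging, the chain maps
$H_*(F_c)\to C(F_c)$ can be chosen compatibly with the action of $\cZ(B)$, and
they are unique up to compatible homotopies. As in (\ref{nakaoka}), we get
$C(M^B)\cong\bigotimes_cH_*(F_c)$. The duals of the $\varphi_H$ thus give
canonical isomorphisms
\[
\Theta_B:C(M'^B)\longrightarrow C(M^B)\quad\text{in }D(\cZ(B)).
\]
For $B=\langle w\rangle$, they induce an additive isomorphism $\Phi$ of
orbifold cohomology. It preserves ages by iii).

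A class in $H^*_{\cZ(u)}(M^u;k)$ vanishes if it vanishes on a Sylow
$p$-subgroup for every $p\nmid|G|$. So we may test the multiplicativity of
$\Phi$ on the formula (\ref{mackey}) with $W$ a $p$-group. Restriction to
subgroups and transfer commute with $\Theta$. It remains to treat pull-backs,
cup products, Gysin maps and Euler classes, equivariantly for a $p$-group
$S\subset\cZ(v,w)$.

\emph{Pull-backs and cup products.} We claim that, in $D(S)$, the maps
$\Theta$ commute with the inclusions $M^B\to M^{B'}$ and the diagonals
$M^B\to M^B\times M^B$, for $B'\subset B\subset\langle v,w\rangle$. By Lemma
\ref{factors}, these maps are products of composites of maps of two kinds. The
first kind is the $O$-th power of a map between fixed loci of $X$ induced by a
map of transitive $G$-sets. Here the claim follows from i) and the naturality
of (\ref{nakaoka}). The second kind is the diagonal map
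$\delta_F:F^O\to F^{O'}$ induced by a map $O'\to O$ of $S$-sets, where $F=X^H$.

For the second kind, let $F':=X'^H$ and choose a homogeneous basis $z_i$ of
$H^*(F)$. Let $K:=\prod_iK(k,\deg z_i)$. Let $f:F\to K$ and $f':F'\to K$ classify
the $z_i$ and the $\varphi_Hz_i$. Identify $H_*(F')$ with $H_*(F)$ through
$\varphi_H$. A homology class of $K(k,q)$ is determined by its pairings with
the cohomology classes with coefficients in the $k/m$. So ii) implies that the
$i$-th coordinates of $f$ and $f'$ induce the same map on homology. Since
$\varphi_H$ is multiplicative, $f$ and $f'$ also induce the same map on
homology. As $H_*(F)$ is free, the two chain maps $H_*(F)\to C(K)$ are
homotopic. The fundamental classes of the factors of $K$ define a common left
inverse $r:C(K)\to H_*(F)$. By the naturality of the diagonal,
\[
\delta_F=r^{\otimes O'}\circ\delta_K\circ f^{\otimes O}
=r^{\otimes O'}\circ\delta_K\circ f'^{\otimes O}=\delta_{F'}
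\]
as morphisms $H_*(F)^{\otimes O}\to H_*(F)^{\otimes O'}$ in $D(S)$. This proves
the claim.

\emph{Gysin maps.} Poincar\'e duality for $M^B$ is an isomorphism in $D(S)$,
defined by the diagonal and the fundamental class. The diagonal commutes with
$\Theta$ by the claim, and the fundamental class is preserved by i). The Gysin
map $\iota_*$ is induced by the conjugate of $\iota:C(M^{v,w})\to C(M^{vw})$
under Poincar\'e duality. Hence it commutes with $\Theta$.

\emph{Euler classes.} Let $B=\langle v,w\rangle$ and $c\in I/B$. Let $E_c$ be the
fibre of $G\times c\to Y_c=G/H_c$ over the base point. The stabilizer
$S_c\subset S$ acts trivially on $Y_c$, so $E_c$ carries commuting actions of
$H_c$ and $B\times S_c$. On $F_c$ we have
\[
T(X^c)=\Map_{H_c}(E_c,TX)=\bigoplus_VT_V\otimes\Map_{H_c}(E_c,V).
\]
Hence $\sR_{v,w}=\bigoplus_{c,V}T_{c,V}\otimes U_{c,V}$, for an $S$-equivariant
family of vector spaces $U_{c,V}$ which does not depend on $X$. So
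$e(\sR_{v,w})$ is the pull-back of a universal class along a product of powers
of the classifying maps $F_c\to\prod_V\bigsqcup_{i\le\dim X}BU(i)$. By iii), the
classifying maps for $X$ and $X'$ agree on homology. By (\ref{nakaoka}), their
powers agree in $D(S)$. Thus the Euler classes correspond. \qed

\begin{rem}
Condition ii) need only be checked for the Steenrod operations at the primes
$p\nmid|G|$. Indeed, cohomology operations with finitely generated coefficients
are generated by sums, cup products, coefficient homomorphisms, Bocksteins,
Steenrod operations and Pontryagin powers \cite{ST,Do}. When the cohomology is
free, the Bocksteins vanish and a Pontryagin power is the reduction of a cup
power.
\end{rem}

\section{{\bf Example : Hopf surfaces}}\label{sec:hopf}

Let $Y:=(\C^2\setminus0)/2^{\Z}\cong S^1\times S^3$. The group $\Z/p$ acts freely
on $Y$ in two ways, through the scalars $2^{1/p}$ and $e^{2\pi i/p}$. The
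quotients are $Y_1\cong S^1\times S^3$ and $Y_2\cong S^1\times L(p,1)$.

\begin{prop}
Let $p$ divide $|G|$. There are two compact complex $G$-manifolds $X_1$, $X_2$
with isomorphic mod $p$ data such that the spaces
$H^1_{orb}([X_i^I/\bG];\F_p)$ have different dimensions for every $n\ge1$.
\end{prop}

\Pf Embed $\Z/p$ in $G$, and let $X_i:=G\times_{\Z/p}Y$ for the two actions. Both
actions extend to the connected group $\C^\times/2^\Z$, so they are trivial on
cohomology. All fixed loci of non-trivial elements are empty. Hence the data are
isomorphic. On the other hand, $[X_i^I/\bG]=[Y_i^I/\Sigma_I]$. The twisted
sectors have age at least $1$, so
$H^1_{orb}=H^1(\Sigma_I;\F_p)\oplus H^1(Y_i;\F_p)$. The last summand has
dimension $i$. \qed

\medskip
The same manifolds show that every prime dividing $|G|$ has to be inverted in
Theorem \ref{integral}.

\begin{prop}
For every prime $p$ there are compact connected almost complex manifolds $X$ and
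$X'$ whose mod $p$ Frobenius algebras are isomorphic, but for which $\Phi_n$ is
not a ring isomorphism for any $\varphi$ and any $n\ge p$.
\end{prop}

\Pf For odd $p$, take $Y_2$ and the product of $\C P^1$ with an elliptic curve.
Both cohomology rings are $\bigwedge(x_1,x_1')\otimes\F_p[y_2]/(y_2^2)$, where
subscripts give degrees. Rescaling $y_2$ matches the integrals. The Bockstein
is non-zero only on $Y_2$. For $p=2$, take the parallelizable manifolds $SU(3)$
and $S^3\times S^5$. Both rings are $\bigwedge(x_3,x_5)$, and $Sq^2$ is non-zero
only on $SU(3)$. Now apply Theorem \ref{sharp}. \qed

\section{{\bf Example : tori and irregular primes}}\label{sec:tori}

Let $p$ be odd, let $i$ be odd with $1\le i\le p-2$, and let $d>i$. Let $\beta$
generate $\widetilde K(S^{2i})$, and let $\xi$ be the bundle of rank $d$ on
$S^{2i}$ with class $\beta-\bar\beta+d$. The class $c_i(\xi)$ is $2(i-1)!$ times
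a generator. The underlying real bundle of $\xi$ is stably trivial of rank
$2d>2i$, and hence trivial. Pull $\xi$ back along $T^{2d}\to T^{2i}\to S^{2i}$,
where the first map is a projection of real tori and the second has degree one.
This gives an almost complex structure on $T^{2d}$, which we may take to induce
the standard orientation. Call the resulting manifold $T(i)$. Modulo $p$,
\[
c(T(i))=1+y,\qquad0\ne y\in H^{2i},\qquad y^2=0 .
\]

For $T(1)$, the coefficient of $y$ in $\kappa_p$ is a non-zero multiple of
$\sum_jj\cdot j^{-1}=-1$. So the identity map between the cohomology of $T(1)$
and that of a complex torus commutes with the Steenrod operations but violates
c). The condition on the $\kappa_r$ in Theorem \ref{sharp} is therefore needed
for every odd $p$. The other tori $T(i)$ enter the following result.

\begin{prop}\label{regular}
In the setting of Theorem \ref{sharp}, suppose that $\varphi$ commutes with the
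Steenrod operations.
\begin{itemize}
\item[i)] If $p=2$, then all $\Phi_n$ are ring isomorphisms.
\item[ii)] If $p$ is odd and $\varphi$ preserves $c(TX)/c(\overline{TX})$, then
all $\Phi_n$ are ring isomorphisms.
\item[iii)] For odd $p$, the converse of ii) holds for all $X$, $X'$ and
$\varphi$ if and only if $p$ is regular.
\end{itemize}
\end{prop}

\Pf In terms of the Chern roots $x$ of $TX$, we have
\[
\prod_{j=1}^{p-1}c(TX;jt)=\prod_x(x^{p-1}-t^{p-1}).
\]
By Wu's theorems \cite[Sections 11 and 19]{MS}, this class is determined by the
Steenrod operations and Poincar\'e duality. So $\varphi$ preserves it. For $p=2$
it is $\kappa_2$, and $\kappa_1=1$. This proves i).

Let $p$ be odd. The even classes with constant term $1$ form a finite Abelian
$p$-group under multiplication, and hence a $\Z_p$-module. Let $j\in\F_p^\times$
act on it by the automorphism $[j]$ which multiplies $H^{2q}$ by $j^q$. Let
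$\omega$ be the Teichm\"uller character. There is a unique factorization
$c(TX)=\prod_{i=0}^{p-2}c^{(i)}$ with $[j]c^{(i)}=(c^{(i)})^{\omega(j)^i}$. By the
first paragraph, $\varphi$ preserves $c^{(0)}$. Moreover,
\[
c(TX)/c(\overline{TX})=\prod_{i\text{ odd}}(c^{(i)})^2 .
\]

The class $\kappa_r$ is homogeneous, so we may set $t=1$. Up to a non-zero
constant, it becomes
\[
\prod_j\big([j^{-1}]c(TX)\big)^{\lfloor rj/p\rfloor}=\prod_i(c^{(i)})^{\ell_{r,i}},
\qquad\ell_{r,i}:=\sum_j\lfloor rj/p\rfloor\,\omega(j)^{-i}.
\]
Put $b_i:=\frac1p\sum_jj\,\omega(j)^{-i}$. Then $\ell_{r,i}=(r-\omega(r)^i)b_i$ for
$r<p$, and $\ell_{p,i}=pb_i$. For $i=1$, the number $\ell_{p,1}\equiv-1$ is a
unit. For $i\ge2$, taking $r$ to be a primitive root shows that the $\ell_{r,i}$
generate the ideal $b_i\Z_p$. So $\varphi$ preserves all the $\kappa_r$ if and
only if it preserves $c^{(1)}$ and the classes $(c^{(i)})^{b_i}$ for
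$2\le i\le p-2$.

For even $i\ge2$ we have $b_i=0$. This proves ii). For odd $i\ge3$ we have
$b_i\equiv B_{p-i}/(p-i)\pmod p$, where $B_{p-i}$ is the Bernoulli number
\cite[Corollary 5.15]{Wa}. By Kummer's criterion, all these $b_i$ are units if
and only if $p$ is regular. In that case the converse of ii) holds.

If $p$ is irregular, choose an odd $i$ with $3\le i\le p-2$ and $p\mid b_i$. For
$T(i)$ we have $c=c^{(i)}=1+y$ and $c^{b_i}=1$, while $c/\bar c=1+2y\ne1$. So the
identity map between the cohomology of $T(i)$ and that of a complex torus induces
ring isomorphisms $\Phi_n$ for all $n$, but does not preserve $c/\bar c$. \qed

\end{document}
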